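\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{prop}[Theo]{Proposition}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}


\begin{document}

\title[Axisymmetric Boussinesq system]
{A short proof of global well-posedness for the axisymmetric Navier-Stokes-Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hmidi and Rousset on the global well-posedness of the three-dimensional viscous Boussinesq system with axisymmetric data without swirl. The singular source in the equation for $\omega/r$ is removed by solving one ordinary heat equation, after which the main a priori bound follows from $L^2$ energy estimates. One argument covers every heat conductivity $\kappa\ge0$, and all the bounds are independent of $\kappa$.
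\end{abstract}

\maketitle

\section{Introduction}

A viscous incompressible fluid driven by buoyancy is described by the Boussinesq system
\begin{equation}\label{bs}
\left\{\begin{array}{l}
\partial_t v+v\cdot\nabla v-\Delta v+\nabla p=\rho e_z,\qquad (t,x)\in\RR_+\times\RR^3,\\
\partial_t\rho+v\cdot\nabla\rho=\kappa\Delta\rho,\\
\Div v=0,\\
v_{|t=0}=v_0,\quad \rho_{|t=0}=\rho_0.
\end{array}\right.
\end{equation}
The unknowns are the velocity $v$, the density $\rho$ and the pressure $p$. The vector $e_z$ is $(0,0,1)$, and $\kappa\ge0$ is the heat conductivity.

Write $x=(x_1,x_2,z)$ and $r=(x_1^2+x_2^2)^{1/2}$, and let $(e_r,e_\theta,e_z)$ be the cylindrical frame. We consider solutions which are axisymmetric without swirl:
$$
v=v^r(t,r,z)e_r+v^z(t,r,z)e_z,\qquad \rho=\rho(t,r,z).
$$
The vorticity is then $\omega=\curl v=\omega_\theta e_\theta$. If we set $\zeta=\omega_\theta/r$, its equation is
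\begin{equation}\label{omega}
\partial_t\omega+v\cdot\nabla\omega-\Delta\omega=v^r\zeta\,e_\theta+\curl(\rho e_z),
\end{equation}
or equivalently
\begin{equation}\label{zeta}
\partial_t\zeta+v\cdot\nabla\zeta-\Big(\Delta+\frac2r\partial_r\Big)\zeta=-\frac{\partial_r\rho}{r}.
\end{equation}
For the Navier-Stokes equations, that is for $\rho=0$, the $L^2$ norm of $\zeta$ does not increase. This is the basis of the global existence theorems of Ladyzhenskaya \cite{La} and of Ukhovskii and Yudovich \cite{UY}. For \eqref{bs}, the source in \eqref{zeta} costs two derivatives of $\rho$ near the axis, and $\rho$ gains no regularity when $\kappa=0$. Abidi, Hmidi and Keraani \cite{AHK} treated the case $\kappa=0$ for a class of densities supported away from the axis. Hmidi and Rousset \cite{HR} then proved the following general result, of which we give a new proof.

\begin{Theo}\label{thm}
Let $\kappa\ge0$. Assume that $v_0\in H^1$ is divergence free and axisymmetric without swirl, that $\omega_0/r\in L^2$, and that $\rho_0\in L^2\cap B^0_{3,1}$ is axisymmetric. Then \eqref{bs} has exactly one global solution satisfying
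$$
v\in\mathcal C(\RR_+;H^1)\cap L^2_{\rm loc}(\RR_+;H^2)\cap L^1_{\rm loc}(\RR_+;B^1_{\infty,1}),
$$
$$
\frac\omega r\in L^\infty_{\rm loc}(\RR_+;L^2),\qquad \rho\in\mathcal C(\RR_+;L^2\cap B^0_{3,1}).
$$
On each bounded time interval, the corresponding norms are bounded independently of $\kappa\in[0,\infty)$.
\end{Theo}

\begin{Rema}
In \cite{HR} the uniformity is stated for $\kappa$ in bounded sets. The proof below does not need this restriction.
\end{Rema}

\begin{Rema}
We obtain polynomial bounds in time for $\|\omega/r\|_{L^2}$ and $\|v\|_{H^1}$, and they depend on the density only through $\|\rho_0\|_{L^2}$. We do not try to optimize the exponents. For $\kappa=0$ and $\rho_0\in L^2\cap L^3$, Li \cite{Li} has shown that $\|\omega/r\|_{L^2}$ grows at most linearly.
\end{Rema}

We first recall the known arguments. Following an idea from \cite{HKR}, the proof in \cite{HR} uses the unknown
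$$
(1-\kappa)\zeta-\mathcal L\rho,\qquad \mathcal L=\Big(\Delta+\frac2r\partial_r\Big)^{-1}\frac{\partial_r}{r}.
$$
It requires $L^p$ estimates for two singular elliptic problems, a study of the commutator $[\mathcal L,v\cdot\nabla]$, a bound for $v^r/r$ drawn from the Biot-Savart law, and a second change of unknown when $\kappa$ is near $1$. In the companion paper \cite{HR2} on the Euler-Boussinesq system, the operator $\frac{\partial_r}{r}\Delta^{-1}$ is expressed through Riesz transforms, and a commutator still has to be estimated. For $\kappa=0$, Li \cite{Li} replaces the Biot-Savart bound by a Hardy-Sobolev inequality, but keeps the two elliptic problems and the commutator. Houamed and Zerguine \cite{HZ}, building on Abidi \cite{Ab}, take another route for $\kappa=0$. They regard $\rho e_z$ as a given force and subtract a small Navier-Stokes solution driven by its high frequencies. Their theorem allows rougher velocities, but does not include the bound on $\omega/r$.

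Our strategy is to let $\psi$ be the heat potential of the density,
$$
\partial_t\psi-\Delta\psi=\rho,\qquad \psi_{|t=0}=0,
$$
and to set $\eta=\partial_r\psi/r$ and $A=\|v\|_{L^2_TL^\infty}$. There are then three steps.
\begin{enumerate}
\item The function $\Delta\psi+\rho/(1+\kappa)$ solves the heat equation with a source in divergence form. The energy estimate gives $\|\eta\|_{L^2}\le\|\Delta\psi\|_{L^2}\lesssim 1+A$.
\item The function $\zeta+\eta$ solves \eqref{zeta} with the singular source replaced by $\Div(v\eta)$. The same energy estimate gives $\|\zeta\|_{L^2}\lesssim(1+A)^2$.
\item The energy estimate for $\omega$ and Agmon's inequality give $A^4\lesssim(1+A)^3$. Hence $A$ is bounded.
\end{enumerate}
No singular operator is inverted, no commutator or bound on $v^r/r$ appears, and no value of $\kappa$ is special.

Several ingredients have predecessors. The principle of correcting $\zeta$ by a term built from $\rho$ is that of \cite{HR}. Subtracting the linear response to a rough force is a common device, see for instance \cite{DD}, and is close in spirit to \cite{HZ}. The combination in the first step resembles the effective viscous flux of compressible flows \cite{Ho}. The estimates for $\zeta$ and $\omega$ are also closed together in \cite{AHK}. What we believe to be new is the use of the heat potential in Propositions \ref{heat} and \ref{strong}. The remaining steps follow known lines, and we prove them for completeness.

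Section \ref{prelim} collects notation and elementary tools. Section \ref{secheat} is about the heat potential. The a priori estimates are proved in Section \ref{apriori}, and existence and uniqueness in Section \ref{secproof}.

\section{Preliminaries}\label{prelim}

The letter $C$ denotes an absolute constant, and from now on $X\lesssim Y$ means $X\le CY$. The letter $C_0$ denotes a constant depending only on bounds for the norms of the data listed in the statement at hand. Neither depends on $\kappa$ or on time. We write $L^p_TX$ for $L^p(0,T;X)$ and $H^\infty=\bigcap_mH^m(\RR^3)$. A function is called \emph{smooth on $[0,T]$} if it belongs to $\mathcal C^1([0,T];H^m)$ for all $m$. As usual, the pressure is eliminated by the Leray projector $\mathcal P$.

If $v$ is divergence free, then $\|\nabla v\|_{L^2}=\|\omega\|_{L^2}$ and $\|\nabla^2v\|_{L^2}=\|\nabla\omega\|_{L^2}$. Agmon's inequality therefore takes the form
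\begin{equation}\label{agmon}
\|v\|_{L^\infty}^2\lesssim\|\omega\|_{L^2}\|\nabla\omega\|_{L^2}.
\end{equation}
It follows by optimizing $\|\widehat v\|_{L^1}\lesssim R^{1/2}\|\nabla v\|_{L^2}+R^{-1/2}\|\nabla^2v\|_{L^2}$ in $R$.

The first lemma is a form of Hardy's inequality. It also justifies all our computations near the axis.

\begin{lem}\label{axis}
If $W=w(r,z)e_\theta\in H^\infty$, then $\|w/r\|_{H^m}\le C_m\|W\|_{H^{m+1}}$ for every integer $m\ge0$. If $f\in H^\infty$ is axisymmetric, then $\partial_rf/r\in H^\infty$ and
\begin{equation}\label{hardy}
\|\partial_rf/r\|_{L^2}\le\|\Delta f\|_{L^2}.
\end{equation}
\end{lem}

\begin{proof}
Let $h=\partial_1W^2-\partial_2W^1=r^{-1}\partial_r(rw)$. Integrating from the axis, we find
$$
\frac wr(x)=\int_0^1h(sx_1,sx_2,z)\,s\,ds.
$$
The dilation in the integrand multiplies $L^2$ norms by $1/s$. Hence $\|\partial^\alpha(w/r)\|_{L^2}\le\|\partial^\alpha h\|_{L^2}$ for every $\alpha$. For the second assertion take $W=(-\partial_2f,\partial_1f,0)=\partial_rf\,e_\theta$. Then $h=(\partial_1^2+\partial_2^2)f$, and $\|h\|_{L^2}\le\|\Delta f\|_{L^2}$ by Plancherel's theorem.
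\end{proof}

The second lemma is the usual energy estimate. It will be used with $b=0$ and with $b=2$.

\begin{lem}\label{en}
Let $f$, $u$, $F$ be smooth on $[0,T]$, with $f$ axisymmetric and $\Div u=0$. If $b\ge0$ and
$$
\partial_tf+u\cdot\nabla f-\Big(\Delta+\frac br\partial_r\Big)f=\Div F,
$$
then $\|f\|_{L^\infty_TL^2}\le\|f(0)\|_{L^2}+\|F\|_{L^2_TL^2}$.
\end{lem}

\begin{proof}
We have $\int_{\RR^3}f\,\frac{\partial_rf}{r}\,dx=-\pi\int_\RR f^2_{|r=0}\,dz\le0$. Multiplying the equation by $f$ thus gives
$$
\frac12\frac d{dt}\|f\|_{L^2}^2\le\|F\|_{L^2}\|\nabla f\|_{L^2}-\|\nabla f\|_{L^2}^2\le\frac14\|F\|_{L^2}^2,
$$
and we integrate in time.
\end{proof}

The rest of this section is not needed before Proposition \ref{lip}. Let $(\Delta_q)_{q\ge-1}$ be the nonhomogeneous Littlewood-Paley blocks, so that
$$
\|f\|_{B^s_{p,1}}=\sum_{q\ge-1}2^{qs}\|\Delta_qf\|_{L^p},\qquad
\|f\|_{L^2}^2\simeq\sum_{q\ge-1}\|\Delta_qf\|_{L^2}^2.
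$$
We use the following standard facts \cite[Chapter 2]{BCD}. The blocks are uniformly bounded on $L^p$. For $q\ge-1$, $k\in\{0,1\}$ and $1\le p\le\tilde p\le\infty$,
$$
\|\nabla^k\Delta_qf\|_{L^{\tilde p}}\lesssim2^{q(k+\frac3p-\frac3{\tilde p})}\|\Delta_qf\|_{L^p}.
$$
For $q\ge0$ one also has
$$
\|\Delta_qf\|_{L^p}\lesssim2^{-q}\|\nabla f\|_{L^p},\qquad
\|\nabla\Delta^{-1}\Delta_qf\|_{L^p}\lesssim2^{-q}\|\Delta_qf\|_{L^p},
$$
and, with an absolute constant $c>0$,
\begin{equation}\label{block}
\|e^{t\Delta}\mathcal P\Delta_qf\|_{L^p}\lesssim e^{-ct4^q}\|\Delta_qf\|_{L^p}.
\end{equation}
In particular $H^1\hookrightarrow B^0_{3,1}\hookrightarrow L^3$ and $B^1_{\infty,1}\hookrightarrow W^{1,\infty}$.

The logarithmic estimate \eqref{log} below is due to Vishik \cite{Vi} for $\kappa=0$ and to Hmidi and Keraani \cite{HK} for $\kappa\ge0$. We prove it by decomposing the data, as they do. The form \eqref{env} will also give the time continuity of the density.

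\begin{prop}\label{transport}
Let $v$ and $\rho$ be smooth on $[0,T]$, with $\Div v=0$ and $\partial_t\rho+v\cdot\nabla\rho=\kappa\Delta\rho$. Set $V(t)=\|\nabla v\|_{L^1_tL^\infty}$. For $p\in[2,\infty]$ and $j\ge-1$,
\begin{align}
\|\nabla\rho(t)\|_{L^p}&\lesssim e^{CV(t)}\|\nabla\rho_0\|_{L^p},\label{grad}\\
\|\Delta_j\rho(t)\|_{L^p}&\lesssim\sum_{q\ge-1}\min\big(1,2^{-|j-q|}e^{CV(t)}\big)\|\Delta_q\rho_0\|_{L^p},\label{env}\\
\|\rho(t)\|_{B^0_{p,1}}&\lesssim\big(1+V(t)\big)\|\rho_0\|_{B^0_{p,1}}.\label{log}
\end{align}
\end{prop}

\begin{proof}
Let $D=\partial_t+v\cdot\nabla-\kappa\Delta$. Since $\Div v=0$, every smooth $f$ satisfies
\begin{equation}\label{Lp}
\|f(t)\|_{L^p}\le\|f(0)\|_{L^p}+\|Df\|_{L^1_tL^p}.
\end{equation}
As $D\partial_i\rho=-\partial_iv\cdot\nabla\rho$, Gronwall's lemma gives \eqref{grad}.

Write $\rho=\sum_q\rho_q$, where $D\rho_q=0$ and $\rho_q(0)=\Delta_q\rho_0$. By \eqref{Lp}, $\|\Delta_j\rho_q\|_{L^p}\lesssim\|\Delta_q\rho_0\|_{L^p}$ for all $j$ and $q$. If $j>q$, then \eqref{grad} gives
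$$
\|\Delta_j\rho_q\|_{L^p}\lesssim2^{-j}\|\nabla\rho_q\|_{L^p}\lesssim2^{q-j}e^{CV}\|\Delta_q\rho_0\|_{L^p}.
$$
If $j<q$, let the vector field $F$ solve the linear equation $DF=F\cdot\nabla v$ with $F(0)=\nabla\Delta^{-1}\Delta_q\rho_0$. Taking the divergence, we find $D\Div F=0$, so that $\rho_q=\Div F$. By \eqref{Lp} and Gronwall's lemma,
$$
\|\Delta_j\rho_q\|_{L^p}\lesssim2^j\|F\|_{L^p}\lesssim2^{j-q}e^{CV}\|\Delta_q\rho_0\|_{L^p}.
$$
This proves \eqref{env}. Summing over $j$ gives \eqref{log}, because $\sum_{k\in\mathbb Z}\min(1,2^{-|k|}e^{CV})\lesssim1+V$.
\end{proof}

\section{About a heat equation}\label{secheat}

We now construct the function that cancels the source in \eqref{zeta}. The heat potential of a general element of $L^\infty_TL^2$ just fails to belong to $L^\infty_TH^2$. For the density this endpoint bound does hold, because $\partial_t\rho$ is the divergence of a field in $L^2_TL^2$.

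\begin{prop}\label{heat}
Let $v$ and $\rho$ be smooth on $[0,T]$, with $\Div v=0$, $\rho$ axisymmetric and $\partial_t\rho+v\cdot\nabla\rho=\kappa\Delta\rho$. Define
$$
\psi(t)=\int_0^te^{(t-\tau)\Delta}\rho(\tau)\,d\tau,\qquad\eta=\frac{\partial_r\psi}{r}.
$$
Then $\eta$ is smooth on $[0,T]$, it solves
\begin{equation}\label{eta}
\partial_t\eta-\Big(\Delta+\frac2r\partial_r\Big)\eta=\frac{\partial_r\rho}{r},\qquad\eta_{|t=0}=0,
\end{equation}
and it satisfies
\begin{equation}\label{etabound}
\|\eta\|_{L^\infty_TL^2}\le\big(3+\|v\|_{L^2_TL^\infty}\big)\|\rho_0\|_{L^2}.
\end{equation}
\end{prop}

\begin{proof}
The function $\psi$ is smooth and axisymmetric, hence so is $\eta$ by Lemma \ref{axis}. We have
$$
\partial_r\Delta\psi=\Big(\Delta-\frac1{r^2}\Big)(r\eta)=r\Big(\Delta+\frac2r\partial_r\Big)\eta.
$$
Applying $\frac1r\partial_r$ to $\partial_t\psi-\Delta\psi=\rho$ therefore gives \eqref{eta}.

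To prove \eqref{etabound}, we set
$$
g=\Delta\psi+\frac{\rho}{1+\kappa}.
$$
Since $(\partial_t-\Delta)\Delta\psi=\Delta\rho$ and $(\partial_t-\Delta)\rho=(\kappa-1)\Delta\rho-\Div(v\rho)$, we get
$$
\partial_tg-\Delta g=\Div F,\qquad F=\frac{2\kappa\nabla\rho-v\rho}{1+\kappa},\qquad g(0)=\frac{\rho_0}{1+\kappa}.
$$
The energy identity for the density is
\begin{equation}\label{rho}
\|\rho(t)\|_{L^2}^2+2\kappa\|\nabla\rho\|_{L^2_tL^2}^2=\|\rho_0\|_{L^2}^2.
\end{equation}
As $\sqrt{2\kappa}\le1+\kappa$, it implies $\|F\|_{L^2_TL^2}\le(1+\|v\|_{L^2_TL^\infty})\|\rho_0\|_{L^2}$. Lemma \ref{en} with $u=0$ and $b=0$ then yields
$$
\|g\|_{L^\infty_TL^2}\le\big(2+\|v\|_{L^2_TL^\infty}\big)\|\rho_0\|_{L^2}.
$$
Finally, $\|\eta\|_{L^2}\le\|\Delta\psi\|_{L^2}\le\|g\|_{L^2}+\|\rho_0\|_{L^2}$ by \eqref{hardy} and \eqref{rho}.
\end{proof}

\section{A priori estimates}\label{apriori}

In this section $(v,\rho)$ is a solution of \eqref{bs} which is smooth on $[0,T]$ and axisymmetric without swirl. We estimate in turn its energy, the $H^1$ norm of $v$ and the Lipschitz norm of $v$.

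\begin{prop}\label{energy}
For $t\in[0,T]$,
$$
\|v(t)\|_{L^2}^2+2\|\omega\|_{L^2_tL^2}^2\le\big(\|v_0\|_{L^2}+t\|\rho_0\|_{L^2}\big)^2.
$$
\end{prop}

\begin{proof}
Multiplying the velocity equation by $v$ and using \eqref{rho}, we get
$$
\frac d{dt}\|v\|_{L^2}^2+2\|\omega\|_{L^2}^2\le2\|\rho_0\|_{L^2}\|v\|_{L^2}.
$$
Hence $\|v(t)\|_{L^2}\le\|v_0\|_{L^2}+t\|\rho_0\|_{L^2}$. We insert this in the right-hand side and integrate.
\end{proof}

The next proposition is the main estimate.

\begin{prop}\label{strong}
There is $C_0$, depending only on $\|v_0\|_{H^1}$, $\|\omega_0/r\|_{L^2}$ and $\|\rho_0\|_{L^2}$, such that
$$
\|\omega/r\|_{L^\infty_TL^2}\le C_0(1+T)^6,\qquad
\|v\|_{L^\infty_TH^1}+\|v\|_{L^2_TH^2}\le C_0(1+T)^5.
$$
\end{prop}

\begin{proof}
Let $A=\|v\|_{L^2_TL^\infty}$, which is finite since $v$ is smooth. Let $\eta$ be given by Proposition \ref{heat} and set $\Gamma=\zeta+\eta$. This function is smooth by Lemma \ref{axis}. Adding \eqref{zeta} and \eqref{eta}, we obtain
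$$
\partial_t\Gamma+v\cdot\nabla\Gamma-\Big(\Delta+\frac2r\partial_r\Big)\Gamma=\Div(v\eta),\qquad\Gamma(0)=\zeta_0.
$$
Lemma \ref{en} gives $\|\Gamma\|_{L^\infty_TL^2}\le\|\zeta_0\|_{L^2}+A\|\eta\|_{L^\infty_TL^2}$. Since $\zeta=\Gamma-\eta$, it follows from \eqref{etabound} that
\begin{equation}\label{Z}
\|\zeta\|_{L^\infty_TL^2}\le\|\zeta_0\|_{L^2}+(1+A)(3+A)\|\rho_0\|_{L^2}\le C_0(1+A)^2.
\end{equation}

Next we multiply \eqref{omega} by $\omega$ and integrate the last term by parts:
$$
\frac12\frac d{dt}\|\omega\|_{L^2}^2+\|\nabla\omega\|_{L^2}^2
\le\|v\|_{L^\infty}\|\zeta\|_{L^2}\|\omega\|_{L^2}+\|\rho_0\|_{L^2}\|\nabla\omega\|_{L^2}.
$$
By Proposition \ref{energy}, $\|\omega\|_{L^2_TL^2}\le C_0(1+T)$. Young's inequality and \eqref{Z} thus give, for $t\le T$,
\begin{equation}\label{W}
\begin{aligned}
\|\omega(t)\|_{L^2}^2+\|\nabla\omega\|_{L^2_tL^2}^2
&\le\|\omega_0\|_{L^2}^2+T\|\rho_0\|_{L^2}^2+2A\|\zeta\|_{L^\infty_TL^2}\|\omega\|_{L^2_TL^2}\\
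&\le C_0(1+T)(1+A)^3.
\end{aligned}
\end{equation}

We now integrate \eqref{agmon} in time and use the Cauchy-Schwarz inequality:
$$
A^4\lesssim\|\omega\|_{L^2_TL^2}^2\|\nabla\omega\|_{L^2_TL^2}^2\le C_0(1+T)^3(1+A)^3.
$$
Therefore $A\le C_0(1+T)^3$. The result follows from \eqref{Z}, \eqref{W} and Proposition \ref{energy}.
\end{proof}

The Lipschitz bound is deduced from this as in \cite{HR}.

\begin{prop}\label{lip}
There is $C_0$, depending only on $\|v_0\|_{H^1}$, $\|\omega_0/r\|_{L^2}$ and $\|\rho_0\|_{L^2\cap B^0_{3,1}}$, such that
$$
\|\nabla v\|_{L^1_TL^\infty}+\|v\|_{L^1_TB^1_{\infty,1}}+\|\rho\|_{L^\infty_TB^0_{3,1}}\le C_0e^{C_0T}.
$$
\end{prop}

\begin{proof}
Let $U(t)=\|v\|_{L^1_tB^1_{\infty,1}}$, so that $\|\nabla v\|_{L^1_tL^\infty}\lesssim U(t)$. We apply Duhamel's formula to $\partial_tv-\Delta v=\mathcal P(\rho e_z-v\cdot\nabla v)$. For $q\ge0$, \eqref{block} gives
$$
2^q\|\Delta_qv\|_{L^1_tL^\infty}\lesssim4^q\|\Delta_qv\|_{L^1_tL^3}
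\lesssim\|\Delta_qv_0\|_{L^3}+\|\Delta_q(\rho e_z-v\cdot\nabla v)\|_{L^1_tL^3}.
$$
Moreover $\|\Delta_{-1}v\|_{L^\infty}\lesssim\|v\|_{L^2}$. Since $H^2$ is an algebra,
$$
\|v\cdot\nabla v\|_{B^0_{3,1}}\lesssim\|\Div(v\otimes v)\|_{H^1}\lesssim\|v\|_{H^2}^2.
$$
We sum over $q$, and use Proposition \ref{strong} and \eqref{log}. For $t\le T$ this gives
\begin{align*}
U(t)&\lesssim\|v\|_{L^1_tL^2}+\|v_0\|_{H^1}+\|v\|_{L^2_tH^2}^2+\|\rho\|_{L^1_tB^0_{3,1}}\\
&\le C_0(1+T)^{10}+C_0\int_0^tU(\tau)\,d\tau.
\end{align*}
Gronwall's lemma bounds $U(T)$, and \eqref{log} then bounds $\rho$.
\end{proof}

\section{Proof of the main result}\label{secproof}

We need two more lemmas. The first concerns the regularization of the data. Fix a nonnegative radial $\chi\in\mathcal C_c^\infty(\RR^3)$, supported in the unit ball and with integral one. For $n\ge1$ set
$$
\chi_n=n^3\chi(n\,\cdot),\qquad v_{0,n}=\chi_n\star v_0,\qquad\rho_{0,n}=\chi_n\star\rho_0,\qquad\omega_{0,n}=\curl v_{0,n}.
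$$
Being axisymmetric without swirl means being invariant under all the orthogonal maps that fix $e_z$, reflections included. This property is preserved by convolution with $\chi_n$. So $(v_{0,n},\rho_{0,n})\in H^\infty$ is axisymmetric without swirl, and $\Div v_{0,n}=0$. The convolution does not increase the norms of $H^1$, $L^2$ and $B^0_{3,1}$, nor the $L^p$ norm of any dyadic block. The remaining norm is controlled as follows; see \cite{BD} for an earlier estimate of this type.

\begin{lem}\label{data}
We have $\|\omega_{0,n}/r\|_{L^2}\lesssim\|\omega_0/r\|_{L^2}$.
\end{lem}

\begin{proof}
If $|x-y|\le1/n$, then $|\omega_0(y)|\le(r(x)+1/n)|\zeta_0(y)|$. In the region $r\ge1/n$ this gives $|\omega_{0,n}|/r\le2\chi_n\star|\zeta_0|$. In the region $0<r<1/n$ we use that $\omega_{0,n}$ has the form $w(r,z)e_\theta$, whence
$$
\frac{|\omega_{0,n}|}{r}=|e_\theta\cdot\nabla\omega_{0,n}|\le|\nabla\chi_n|\star|\omega_0|\le\frac2n|\nabla\chi_n|\star|\zeta_0|.
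$$
The $L^1$ norms of $\chi_n$ and $\frac1n\nabla\chi_n$ do not depend on $n$, so Young's inequality concludes the proof.
\end{proof}

The second lemma gives both the uniqueness and the convergence of the approximate solutions. It is an energy estimate in $L^2\times H^{-1}$, like the one used in dimension two in \cite{LLT}. It requires no symmetry.

\begin{lem}\label{stab}
Let $(v,\rho)$ and $(\tilde v,\tilde\rho)$ be solutions of \eqref{bs}, possibly with different data, in the class
$$
\big(\mathcal C([0,T];H^1)\cap L^2_TH^2\cap L^1_TW^{1,\infty}\big)\times\mathcal C([0,T];L^2\cap L^3).
$$
Then $E=\|\tilde v-v\|_{L^2}^2+\|\tilde\rho-\rho\|_{H^{-1}}^2$ satisfies
$$
E(t)\le E(0)\exp\Big(C\int_0^t\big(1+\|\nabla\tilde v\|_{L^\infty}+\|\rho\|_{L^3}^2\big)d\tau\Big).
$$
\end{lem}

\begin{proof}
Let $\delta v=\tilde v-v$, $\delta\rho=\tilde\rho-\rho$ and $\phi=(1-\Delta)^{-1}\delta\rho$, so that $\|\delta\rho\|_{H^{-1}}=\|\phi\|_{H^1}$. We have
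\begin{align*}
\partial_t\delta v-\Delta\delta v&=\mathcal P\big(\delta\rho\,e_z-v\cdot\nabla\delta v-\delta v\cdot\nabla\tilde v\big),\\
\partial_t\delta\rho-\kappa\Delta\delta\rho&=-\Div(\tilde v\,\delta\rho+\rho\,\delta v).
\end{align*}
Both $\delta v$ and $\phi$ belong to $L^2_TH^2$, and their time derivatives belong to $L^2_TL^2$. We may therefore test the first equation with $\delta v$ and the second with $\phi$. The first gives
$$
\frac12\frac d{dt}\|\delta v\|_{L^2}^2+\|\nabla\delta v\|_{L^2}^2
\le\|\nabla\tilde v\|_{L^\infty}\|\delta v\|_{L^2}^2+\|\phi\|_{H^1}\|\delta v\|_{H^1}.
$$
In the second, $\langle\Delta\delta\rho,\phi\rangle=\int(\phi-\Delta\phi)\Delta\phi\,dx\le0$. Since $\Div\tilde v=0$, we also have
$$
\int\delta\rho\;\tilde v\cdot\nabla\phi\,dx=\int(\phi-\Delta\phi)\,\tilde v\cdot\nabla\phi\,dx
=\sum_{i,j}\int\partial_i\tilde v^j\,\partial_i\phi\,\partial_j\phi\,dx.
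$$
Together with $\|\delta v\|_{L^6}\lesssim\|\nabla\delta v\|_{L^2}$, this gives
$$
\frac12\frac d{dt}\|\phi\|_{H^1}^2
\le\|\nabla\tilde v\|_{L^\infty}\|\phi\|_{H^1}^2+C\|\rho\|_{L^3}\|\nabla\delta v\|_{L^2}\|\phi\|_{H^1}.
$$
We add the two inequalities, absorb $\|\nabla\delta v\|_{L^2}$ by Young's inequality, and apply Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Uniqueness follows from Lemma \ref{stab}. We prove existence in two steps.

\smallskip
\emph{Smooth data.} We use the classical local theory. Divergence free data in $H^\infty$ generate a unique maximal solution, which is smooth on $[0,T]$ for every $T<T^*$, and
$$
T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\big(\|\nabla v\|_{L^\infty}+\|\nabla\rho\|_{L^\infty}\big)dt=\infty.
$$
This holds for every $\kappa\ge0$ and uses no symmetry. It is obtained by the energy method of \cite[Chapter 3]{MB}, from the usual inequality
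$$
\frac d{dt}\|(v,\rho)\|_{H^m}^2\le C_m\big(1+\|\nabla v\|_{L^\infty}+\|\nabla\rho\|_{L^\infty}\big)\|(v,\rho)\|_{H^m}^2,\qquad m\ge3.
$$
Let $(v_n,\rho_n)$ be the solution with data $(v_{0,n},\rho_{0,n})$. The system is invariant under the orthogonal maps that fix $e_z$, so by uniqueness this solution is axisymmetric without swirl. If $T^*$ were finite, Proposition \ref{lip} would give $\nabla v_n\in L^1_{T^*}L^\infty$, and \eqref{grad} would then give $\nabla\rho_n\in L^\infty_{T^*}L^\infty$. This contradicts the criterion above, so the solution is global.

\smallskip
\emph{Passage to the limit.} Fix $T>0$. By Lemma \ref{data}, Propositions \ref{strong} and \ref{lip} apply to $(v_n,\rho_n)$ with constants independent of $n$ and $\kappa$. The data converge in $L^2$. Hence, by Lemma \ref{stab}, $(v_n,\rho_n)$ is a Cauchy sequence in $\mathcal C([0,T];L^2\times H^{-1})$. Let $(v,\rho)$ be its limit. For every $j$ and every $p\in[2,\infty]$, the blocks $\Delta_jv_n$ and $\Delta_j\rho_n$ converge in $\mathcal C([0,T];L^p)$.

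By \eqref{env} and Proposition \ref{lip}, there is $M$ independent of $n$ such that
$$
\|\Delta_j\rho_n\|_{L^\infty_TL^p}\le M\sum_{q\ge-1}2^{-|j-q|}\|\Delta_q\rho_0\|_{L^p}.
$$
As a sequence in $j$, the right-hand side is in $\ell^2$ for $p=2$ and in $\ell^1$ for $p=3$. By dominated convergence for series,
$$
\rho_n\longrightarrow\rho\quad\text{in }\ \mathcal C([0,T];L^2\cap B^0_{3,1}).
$$
In particular $v_n\otimes v_n$ and $v_n\rho_n$ converge in $\mathcal C([0,T];L^1)$, so $(v,\rho)$ solves \eqref{bs} with data $(v_0,\rho_0)$.

The bounds on $v_n$ in $L^\infty_TH^1\cap L^2_TH^2$ pass to $v$ by weak compactness, and the bound in $L^1_TB^1_{\infty,1}$ by Fatou's lemma. For each $t$, the sequence $\omega_n(t)/r$ is bounded in $L^2$ and converges to $\omega(t)/r$ in the sense of distributions on $\{r>0\}$. So its bound passes to the limit as well. Finally, $v\in L^2_TH^2$ and
$$
\partial_tv=\Delta v+\mathcal P(\rho e_z-v\cdot\nabla v)\in L^2_TL^2,
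$$
which implies $v\in\mathcal C([0,T];H^1)$. Since $T$ is arbitrary and none of the bounds depends on $\kappa$, the theorem is proved.
\end{proof}

\end{document}
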